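\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\begin{document}

\title{Locally Toroidal Polytopes and Dual Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monson and Schulte proved that the universal regular $6$-polytope
$\{\{3,4,3,3\}_{\bf q},\{4,3,3,3\}\}$ exists for ${\bf q}=(d,0,0,0)$ and
${\bf q}=(d,d,0,0)$, whenever $d\geq 2$. We give a short proof in which the
Coxeter group $[3,4,3,3,3]$ acts on a lattice modulo a multiple of the dual
lattice. One argument, with no machine computation and no exceptional
modulus, produces a finite polytope with the required facets and
vertex-figures for every ${\bf q}$. We also shorten the proof of the modular
quotient criterion.
\end{abstract}

\section{Introduction}
\label{intro}

Two regular polytopes may look compatible and still fail to occur as the
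facet and vertex-figure of a third, since the relations imposed by one can
force the other to collapse. McMullen and Schulte studied this problem for
\textit{locally toroidal} polytopes of rank $6$ in \cite{higher} and
\cite[Ch.~12]{arp}. They conjectured that every regular toroid of type
$\{3,4,3,3\}$ is the facet of a regular polytope whose vertex-figures are
$5$-cubes \cite[Conjecture 12C2]{arp}. (For the neighbouring type
$\{3,3,4,3,3\}$, collapse really does occur; see Pasechnik \cite{pas}.)

The conjecture was proved by Monson and Schulte \cite[Th.~7.1]{loctor}, who
reduced the Coxeter group $[3,4,3,3,3]$ modulo $d$. Their proof, the only
one known to us, has several stages. Odd prime moduli are covered by their
work on reflection groups over finite fields \cite{monsch1,monsch3}, and the
modulus $4$ by a computer calculation. A quotient criterion, together with a
classification of the reduced spherical and Euclidean subgroups, then gives
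the type vectors $(d,0,0,0)$ with $d\geq 3$. The case $d=2$ and the type
vectors $(d,d,0,0)$ lie outside this construction and require two further
arguments from \cite[pp.~460--462]{arp}.

Here we replace all these stages by one construction. The idea is to reduce
an invariant lattice modulo a multiple of its \textit{dual}, instead of a
multiple of itself. Exchanging the two lattices exchanges the two kinds of
type vector, and the difficulty at $d=2$ disappears. We fix notation in
Section~\ref{absgps} and define the groups in Section~\ref{lattices}. We
identify the facets in Section~\ref{euctype}, then check the intersection
condition and obtain the main result (Theorem~\ref{main}) in
Section~\ref{loctorsec}. The quotient criterion \cite[Th.~6.1]{loctor} is
not needed for this, but it too has a brief proof, which we record in
Section~\ref{quotmod}.

Several ingredients are borrowed. Modular reduction of this group, and the
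treatment of its Euclidean subgroup through a fixed isotropic vector, come
from \cite{monsch3,loctor}. The formula for translations is Eichler's
\cite[\S 3]{eich}, and the action of an orthogonal group on a dual lattice
modulo the original one is a standard tool for quadratic forms (see
\cite[\S\S 1, 3.1]{ghs}). In rank $4$, Schulte and Weiss already matched the
modulus to the type vector by using ideals of Gaussian integers
(\cite{schwei}; see also the survey \cite{survey}).

\section{Regular polytopes and toroids}
\label{absgps}

A \textit{string group generated by involutions} is a group
$\Gamma=\langle\rho_0,\ldots,\rho_{n-1}\rangle$ with specified generators of
period $2$, such that $\rho_i$ and $\rho_j$ commute for $|i-j|\geq 2$. It is
a \textit{string C-group} if also
$$\langle\rho_i\,|\,i\in I\rangle\cap\langle\rho_i\,|\,i\in J\rangle
=\langle\rho_i\,|\,i\in I\cap J\rangle$$
for all sets of indices $I,J$. Subscripts will indicate omitted generators:
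$\Gamma_j:=\langle\rho_i\,|\,i\neq j\rangle$ and
$\Gamma_{j,l}:=\langle\rho_i\,|\,i\neq j,l\rangle$. We use three basic facts
from the general theory.

\begin{itemize}
\item[(A)] Up to isomorphism, regular $n$-polytopes correspond bijectively,
through their automorphism groups, to string C-groups $\Gamma$ with $n$
specified generators. The facets and vertex-figures correspond to
$\Gamma_{n-1}$ and $\Gamma_0$, respectively \cite[\S 2E]{arp}.

\item[(B)] A string group $\Gamma$ generated by involutions is a string
C-group if $\Gamma_0$ and $\Gamma_{n-1}$ are string C-groups and
$\Gamma_0\cap\Gamma_{n-1}=\Gamma_{0,n-1}$ \cite[2E16(a)]{arp}.

\item[(C)] If some regular polytope has facets $\mathcal{P}_1$ and
vertex-figures $\mathcal{P}_2$, then there is a \textit{universal} such
polytope $\{\mathcal{P}_1,\mathcal{P}_2\}$, which covers all the others
\cite[4A2]{arp}.
\end{itemize}

Next we recall the toroids which appear in the theorem. In Euclidean space
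$\mathbb{R}^4$, consider the lattices
$$\textstyle
\Lambda_0:=\mathbb{Z}^4+\mathbb{Z}(\frac12,\frac12,\frac12,\frac12),\quad
\Lambda_1:=\{w\in\mathbb{Z}^4\,|\,\sum w_i\mbox{ is even}\},\quad
\Lambda_2:=2\Lambda_0 .$$
The shortest non-zero vectors of $\Lambda_k$ have squared length $2^k$, and
they span $\mathbb{R}^4$. The Voronoi cells of the points in
$(0,0,0,1)+\Lambda_1$ form the regular tessellation
$\mathcal{T}=\{3,4,3,3\}$ by $24$-cells. Its symmetry group $W$ has
translation subgroup $\Lambda_1$. One flag of $\mathcal{T}$ has face centres
$$\textstyle (0,0,0,0),\quad \frac14(1,1,1,1),\quad \frac13(0,1,1,1),\quad
\frac12(0,0,1,1),\quad (0,0,0,1),$$
so the distinguished generators of $W$ are, in order, the reflections in the
hyperplanes
\begin{equation}\label{walls}
w_1+w_2+w_3+w_4=1,\quad w_1=0,\quad w_1=w_2,\quad w_2=w_3,\quad w_3=w_4 .
\end{equation}

Until the end of Section~\ref{loctorsec} we fix $d\geq 2$ and
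$k\in\{1,2\}$. The corresponding \textit{type vector} is
${\bf q}=(d,0,0,0)$ if $k=1$, and ${\bf q}=(d,d,0,0)$ if $k=2$. The
\textit{toroid} with this type vector is the regular $5$-polytope
\begin{equation}\label{toroid}
\{3,4,3,3\}_{\bf q}:=\mathcal{T}/d\Lambda_k\,,\quad
\mbox{with group } W/d\Lambda_k
\end{equation}
(see \cite[6E]{arp}). In the customary coordinates the translation lattice
is $\Lambda_0$, and the images of ${\bf q}$ under the point group generate
$d\Lambda_{k-1}$. To pass to our scale, apply the similarity
$w\mapsto(w_1+w_2,w_1-w_2,w_3+w_4,w_3-w_4)$, which maps $\Lambda_0$ onto
$\Lambda_1$ and $\Lambda_1$ onto $\Lambda_2$.

\section{The group $[3,4,3,3,3]$ and its modular reductions}
\label{lattices}

Let $V=\mathbb{R}^6$, with standard basis $u_0,\ldots,u_5$ and bilinear form
$$x\cdot y=-x_0y_0+x_1y_1+\cdots+x_5y_5 .$$
Let $G=\langle r_0,\ldots,r_5\rangle$, where $r_j$ is the reflection whose
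root $b_j$ is given by
$$\textstyle b_0=\frac12(1,1,1,1,1,1),\qquad b_1=-u_1,\qquad
b_j=u_{j-1}-u_j\quad(2\leq j\leq 5).$$
Thus $b_0\cdot b_0=1$ and $r_0(x)=x-2(x\cdot b_0)\,b_0$. For $|i-j|\geq 2$
we have $b_i\cdot b_j=0$, so that $r_i$ and $r_j$ commute. (In fact
$G\simeq[3,4,3,3,3]$, though we do not need this.) We write $e$ for the
identity in $G$.

The subgroup $G_0$ fixes $u_0$ and consists of all signed permutations of
$u_1,\ldots,u_5$. It is the group of the cube $\{4,3,3,3\}$, with its usual
generators, and $G_{0,5}$ is the stabilizer of $u_5$ in $G_0$. The subgroup
$G_5$ fixes the isotropic vector
$$c:=u_0+u_5,$$
since $c$ is orthogonal to $b_0,\ldots,b_4$.

Now define lattices $L_0\supset L_1\supset L_2$ in $V$ by
$$\textstyle L_0:=\mathbb{Z}^6+\mathbb{Z}b_0,\quad
L_1:=\{x\in\mathbb{Z}^6\,|\,\sum x_i\mbox{ is even}\},\quad L_2:=2L_0 .$$
Here $L_0$ and $L_1$ are dual to each other. Note that $c\in L_1$ and
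$2c\in L_2$.

\begin{LEM}\label{latlem}
{\rm (a)} If $x\in L_{k-1}$ and $y\in L_k$, then $x\cdot y\in k\mathbb{Z}$
and $y\cdot y\in 2k\mathbb{Z}$.

{\rm (b)} The lattices $L_0,L_1,L_2$ are $G$-invariant.
\end{LEM}

\noindent\textbf{Proof}. For $y\in\mathbb{Z}^6$, the integers $y\cdot y$ and
$2b_0\cdot y$ both have the parity of $\sum y_i$. This gives (a) for $k=1$.
Since $b_0\cdot b_0=1$, it also shows that $x\cdot x\in\mathbb{Z}$ for all
$x\in L_0$. The case $k=2$ now follows from $L_2=2L_0$.

Signed permutations preserve all three lattices. By (a), the vector
$2(x\cdot b_0)\,b_0$ is an integer multiple of $b_0$ when $x\in L_0$, and of
$2b_0\in L_1$ when $x\in L_1$. Hence $r_0$ preserves them too.
\hfill$\square$

\medskip

Consequently $G$ acts on the finite abelian group $L_{k-1}/dL_k$. The kernel
of this action is
$$N:=\{g\in G\,|\,g(x)-x\in dL_k\mbox{ for all }x\in L_{k-1}\},$$
and our modular group is the finite group $G^{\bf q}:=G/N$.

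\section{The subgroup of Euclidean type}
\label{euctype}

We first identify $G_5$ with $W$. Put $\pi(x):=(x_1,x_2,x_3,x_4)$, note that
$x\cdot c=x_5-x_0$, and consider the parallel hyperplanes
$$U:=\{x\in V\,|\,x\cdot c=0\},\qquad A:=\{x\in V\,|\,x\cdot c=-1\}.$$
Each is mapped by $\pi$ onto $\mathbb{R}^4$, the fibres being lines parallel
to $c$. From the definitions we read off
\begin{equation}\label{proj}
\pi(L_j\cap U)=\Lambda_j\qquad(j=0,1,2).
\end{equation}

A linear isometry $g$ of $V$ which fixes $c$ preserves $A$ and $U$ and
permutes the fibres. It therefore induces an affine map $\overline{g}$ of
$\mathbb{R}^4$, with linear part $g'$, where
$$\overline{g}(\pi(x))=\pi(g(x))\quad(x\in A),\qquad
g'(\pi(x))=\pi(g(x))\quad(x\in U).$$
As $x\cdot x=|\pi(x)|^2$ on $U$, the map $g'$ is orthogonal. Moreover, the
homomorphism $g\mapsto\overline{g}$ is injective. Indeed, if $\overline{g}$
is the identity and $x\in A$, then $g(x)=x+\mu c$ for some scalar $\mu$.
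Then $x\cdot x=g(x)\cdot g(x)=x\cdot x-2\mu$, so $\mu=0$; and $A$ spans $V$.

For $x\in A$ we have $2\,x\cdot b_0=x_1+x_2+x_3+x_4-1$. It follows that
$\overline{r}_0,\ldots,\overline{r}_4$ are the reflections in the
hyperplanes (\ref{walls}). Thus $g\mapsto\overline{g}$ restricts to an
isomorphism $G_5\simeq W$ which matches the distinguished generators.

\begin{LEM}\label{facet}
An element $g\in G_5$ lies in $N$ if and only if $\overline{g}$ is a
translation by a vector in $d\Lambda_k$.
\end{LEM}

\noindent\textbf{Proof}. Suppose $g\in G_5\cap N$. Since $g$ fixes $c$,
every vector $g(x)-x$ lies in $U$. So by (\ref{proj}),
\begin{equation}\label{move}
\pi(g(x))-\pi(x)\in d\Lambda_k\qquad(x\in L_{k-1}).
\end{equation}
Let $w$ be a shortest non-zero vector of
$\Lambda_{k-1}=\pi(L_{k-1}\cap U)$. Then $g'(w)-w\in d\Lambda_k$ by
(\ref{move}), whereas
\begin{equation}\label{short}
|g'(w)-w|^2\;\leq\;4|w|^2\;=\;2\cdot 2^k\;<\;d^2\cdot 2^k .
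\end{equation}
Hence $g'(w)=w$. Such vectors $w$ span $\mathbb{R}^4$, so $\overline{g}$ is
a translation. Taking $x=u_0+u_1\in L_1\cap A$ in (\ref{move}), we see that
the translation vector lies in $d\Lambda_k$.

Conversely, suppose $\overline{g}$ is a translation by a vector in
$d\Lambda_k$. By (\ref{proj}) this vector is $d\,\pi(y)$ for some
$y\in L_k\cap U$. Consider the \textit{Eichler transvection}
$$t(x):=x-d\,(x\cdot c)\,y+d\,\lambda(x)\,c,\quad\mbox{where}\quad
\lambda(x):=x\cdot y-\frac{d}{2}\,(y\cdot y)(x\cdot c).$$
Since $c\cdot c=c\cdot y=0$, we have $t(c)=c$ and
$$t(x)\cdot t(x)-x\cdot x
=d\,(x\cdot c)\,[\,d\,(x\cdot c)(y\cdot y)-2\,x\cdot y+2\lambda(x)\,]=0 .$$
Thus $t$ is an isometry fixing $c$. For $x\in A$ we have
$\pi(t(x))=\pi(x)+d\,\pi(y)$, so $\overline{t}=\overline{g}$ and hence
$t=g$. Now let $x\in L_{k-1}$. Lemma~\ref{latlem}(a) gives
$x\cdot c\in\mathbb{Z}$ and $\lambda(x)\in k\mathbb{Z}$. As $y$ and $kc$
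both lie in $L_k$, we get $g(x)-x\in dL_k$. Therefore $g\in N$.
\hfill$\square$

\section{Locally toroidal polytopes}
\label{loctorsec}

The intersection condition can be tested on the single vector $c$.

\begin{LEM}\label{inter}
$G_0\cap NG_5=G_{0,5}$ and $G_0\cap N=\{e\}$.
\end{LEM}

\noindent\textbf{Proof}. Let $h\in G_0\cap NG_5$. Since $G_5$ fixes $c$, and
$c\in L_{k-1}$, we have $h(c)-c\in dL_k\subseteq dL_1$. But
$$h(c)-c=h(u_5)-u_5=\pm u_i-u_5$$
for some $i$. The absolute values of the coordinates of this vector have sum
at most $2$, while for a non-zero vector in $dL_1$ the sum is at least
$2d\geq 4$. Thus $h(u_5)=u_5$, so $h\in G_{0,5}$. The reverse inclusion is
clear.

In particular, any $h\in G_0\cap N$ lies in $G_{0,5}$, so $\overline{h}$
fixes the origin. By Lemma~\ref{facet}, $\overline{h}$ is also a
translation. Hence $h=e$. \hfill$\square$

\begin{THM}\label{main}
Let $d\geq 2$, and let ${\bf q}=(d,0,0,0)$ or $(d,d,0,0)$. Then $G^{\bf q}$
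is the automorphism group of a finite regular $6$-polytope with facets
$\{3,4,3,3\}_{\bf q}$ and vertex-figures $\{4,3,3,3\}$. In particular, the
universal regular polytope
$$\{\,\{3,4,3,3\}_{\bf q}\,,\,\{4,3,3,3\}\,\}$$
exists.
\end{THM}

\noindent\textbf{Proof}. Let $\Gamma:=G^{\bf q}$, with generators
$\rho_j:=r_jN$. By Lemma~\ref{facet}, $\Gamma_5\simeq W/d\Lambda_k$ is the
group of the toroid (\ref{toroid}). By Lemma~\ref{inter},
$\Gamma_0\simeq G_0$ is the group of the $5$-cube, and
$\Gamma_0\cap\Gamma_5=\Gamma_{0,5}$. Both isomorphisms respect the
distinguished generators. In particular each $\rho_j$ is an involution, and
the required commutation relations are inherited from $G$. So $\Gamma$ is a
string C-group by (B), and the assertions follow from (A) and (C).
\hfill$\square$

\medskip

\noindent\textbf{Remarks}. The lattices $L_0$ and $L_1$ have bases
$b_0,\ldots,b_5$ and $2b_0,2b_1,b_2,\ldots,b_5$. Up to scale, these are the
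two basic systems of \cite[\S 7.2]{loctor}, where $G$ acts on $L_0/dL_0$ or
on $L_1/dL_1$. For $d\geq 3$ both of those actions give the type vector
$(d,0,0,0)$. For them, the last inequality in (\ref{short}) would amount to
$4<d^2$. This fails for $d=2$, and the $24$-cells then do collapse. With two
different lattices we need only $2<d^2$.

The argument does not decide which of the universal polytopes are finite
(see \cite[Problem 18]{problems}).

\section{The quotient criterion}
\label{quotmod}

This section is independent of the previous three. We now let
$G=\langle r_0,\ldots,r_{n-1}\rangle$ be any crystallographic linear Coxeter
group with string diagram, written as a group of integer matrices with
respect to a basis of roots. For a subgroup $H$ of $G$, let $H^s$ be its
image modulo $s$. We start with the ordinary quotient criterion
\cite[2E17]{arp}, whose proof we include for completeness.

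\begin{LEM}\label{quot}
Let $\Gamma=\langle\rho_0,\ldots,\rho_{n-1}\rangle$ be a string group
generated by involutions. Let $\varphi:\Gamma\rightarrow\Delta$ be a
homomorphism taking the $\rho_j$, in order, to the $n$ generators of a
string C-group $\Delta$. If $\varphi$ is injective on $\Gamma_{n-1}$ or on
$\Gamma_0$, then $\Gamma$ is a string C-group.
\end{LEM}

\noindent\textbf{Proof}. We use induction on $n$, the case $n=1$ being
trivial. By symmetry, assume $\varphi$ is injective on $\Gamma_{n-1}$. Then
$\Gamma_{n-1}\simeq\Delta_{n-1}$ is a string C-group. So is $\Gamma_0$, by
induction, since $\varphi$ is injective on $\Gamma_{0,n-1}$. If
$g\in\Gamma_0\cap\Gamma_{n-1}$, then
$\varphi(g)\in\Delta_0\cap\Delta_{n-1}=\varphi(\Gamma_{0,n-1})$, and
injectivity gives $g\in\Gamma_{0,n-1}$. Now apply (B). \hfill$\square$

\medskip

The following is \cite[Th.~6.1]{loctor}. Its proof requires no description
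of the reduced spherical or Euclidean groups.

\begin{THM}\label{modquot}
Let $s\geq 2$ divide the modulus $d$, and let $G^s$ be a string C-group.
Then $G^d$ is a string C-group under either of the following hypotheses:

{\rm (a)} $G_{n-1}$ is finite and $G_{n-1}\simeq G_{n-1}^s$;

{\rm (b)} $G_{n-1}=T\rtimes G_{0,n-1}$ is Euclidean, with translation
subgroup $T$ and finite point group $G_{0,n-1}\simeq G_{0,n-1}^s$, and
$T^d\cap G_0^d=\{e\}$.
\end{THM}

\noindent\textbf{Proof}. Reduction modulo $s$ factors through a map
$\varphi:G^d\rightarrow G^s$, so the generators of $G^d$ are involutions. In
case (a), $\varphi$ is injective on $G_{n-1}^d$, and Lemma~\ref{quot}
applies directly.

In case (b), $\varphi$ is injective on $G_{0,n-1}^d$. This subgroup is
obtained by omitting the first generator of $G_{n-1}^d$, or the last
generator of $G_0^d$. So both of these are string C-groups, by
Lemma~\ref{quot}. Now let $g\in G_0^d\cap G_{n-1}^d$. As in
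\cite[\S 2]{monsch3}, write $g=th$ with $t\in T^d$ and $h\in G_{0,n-1}^d$.
Then $t=gh^{-1}\in T^d\cap G_0^d=\{e\}$, so $g\in G_{0,n-1}^d$. By (B),
$G^d$ is a string C-group. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{eich} M.~Eichler, \textit{Quadratische Formen und orthogonale
Gruppen}, Springer, Berlin, 1952.

\bibitem{ghs} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, Abelianisation of
orthogonal groups and the fundamental group of modular varieties,
\textit{J. Algebra} \textbf{322} (2009), 463--478; arXiv:0810.1614.

\bibitem{higher} P.~McMullen and E.~Schulte, Higher toroidal regular
polytopes, \textit{Adv. Math.} \textbf{117} (1996), 17--51.

\bibitem{arp} P.~McMullen and E.~Schulte, \textit{Abstract Regular
Polytopes}, Encyclopedia Math. Appl. \textbf{92}, Cambridge University
Press, Cambridge, 2002.

\bibitem{monsch1} B.~Monson and E.~Schulte, Reflection groups and polytopes
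over finite fields, I, \textit{Adv. in Appl. Math.} \textbf{33} (2004),
290--317.

\bibitem{monsch3} B.~Monson and E.~Schulte, Reflection groups and polytopes
over finite fields, III, \textit{Adv. in Appl. Math.} \textbf{41} (2008),
76--94; arXiv:0707.4007.

\bibitem{survey} B.~Monson and E.~Schulte, Modular reduction in abstract
polytopes, \textit{Canad. Math. Bull.} \textbf{52} (2009), 435--450;
arXiv:0805.1479.

\bibitem{loctor} B.~Monson and E.~Schulte, Locally toroidal polytopes and
modular linear groups, \textit{Discrete Math.} \textbf{310} (2010),
1759--1771; arXiv:0805.3479.

\bibitem{pas} D.~V.~Pasechnik, Locally toroidal polytopes of rank 6 and
sporadic groups, \textit{Adv. Math.} \textbf{312} (2017), 459--472;
arXiv:1603.01710.

\bibitem{schwei} E.~Schulte and A.~I.~Weiss, Chirality and projective linear
groups, \textit{Discrete Math.} \textbf{131} (1994), 221--261.

\bibitem{problems} E.~Schulte and A.~I.~Weiss, Problems on polytopes, their
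groups, and realizations, \textit{Period. Math. Hungar.} \textbf{53} (2006),
231--255; arXiv:math/0608397.

\end{thebibliography}

\end{document}
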